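\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Sym{\mathbb{S}}
\newcommand\Ex{\mathbb{E}}
\newcommand\D{\mathcal{D}}
\newcommand\E{\mathcal{E}}
\newcommand\calL{\mathcal{L}}
\newcommand\eps{\epsilon}
\newcommand\loc{\mathrm{loc}}
\newcommand\Id{\mathrm{Id}}
\newcommand\weakto{\rightharpoonup}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Data-Driven multi-well problems]{Relaxation and Exact Solutions of Data-Driven Multi-Well Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conti, M\"uller and Ortiz computed the relaxed material data set of a two-well material with equal elastic moduli. We strengthen their theorem in three ways. First, we compute the relaxation of the whole distance functional, of which their set is the zero set. Second, for isotropic phases with a common shear modulus and different bulk moduli we obtain an explicit relaxed set, together with the exact range of contrasts in which it is valid. Beyond this range, we show that laminates of arbitrary order can fail to generate the relaxation. Third, we show that exact solutions exist for any number of wells with any moduli, provided that no two wells are tangent. For two wells with equal moduli, Dirichlet conditions and no body forces, every admissible state at distance $\delta\le1$ from the data is within $C\delta^{1/3}$ of an exact solution, and the exponent is optimal. In particular, the relaxed solutions are then precisely the weak limits of exact ones.
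\end{abstract}

\maketitle

\section{Introduction}

The Data-Driven formulation of elasticity \cite{KO16} dispenses with the constitutive law. The material is represented by a set $\D$ of strain-stress fields, and the body and its loading by the affine space $\E$ of compatible and equilibrated fields. One then looks for a point of $\E$ that is as close as possible to $\D$. For a material with several phases the set $\D$ is not weakly closed. Minimizing sequences may oscillate, and one has to determine their possible limits.

Conti, M\"uller and Ortiz did so for two phases with transformation strains $\pm b$ and a common elasticity tensor $\C$. Their main result \cite[Theorem~3.6]{CMO18} states that relaxation adds to the data the states $(\eps,\sigma)$ with
\begin{equation}\label{eq:CMO}
 \eps=\C^{-1}\sigma+\mu b,\qquad |\mu|<1,\qquad
 |\sigma\cdot b+\alpha_-\mu|\le\C b\cdot b-\alpha_- ,
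\end{equation}
where $\alpha_-\ge0$ measures the incompatibility of the wells. All these states are simple laminates.

This result raises three questions. It identifies the zero set of the relaxed distance, and one would like to know the functional itself. Its proof relies on the equality of the moduli, and one would like to know whether laminates still give the answer without it. Finally, its recovery sequences obey the material law only in the limit. It therefore does not decide whether the original problem has any solution, or whether approximate solutions lie near exact ones.

We answer the first question in Theorem~\ref{thm:envelope}, under the hypotheses of \cite{CMO18}. This also gives a short new proof of \eqref{eq:CMO}.

For the second question, we consider two isotropic phases with arbitrary transformation strains, a common shear modulus $G$ and longitudinal moduli $M_1>M_2$. Unless the wells differ by a pure dilatation, in which case simple laminates always suffice, we find that they give the relaxed set if and only if
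\begin{equation}\label{eq:k}
 k:=\frac{G\,(M_1-M_2)}{2M_2(M_2-G)}\le1 .
\end{equation}
The set is then explicit (Theorem~\ref{thm:bulk}). For each $k>1$ and all sufficiently large $M_2/G$, it contains states that cannot even be approximated by laminates of arbitrary order (Theorem~\ref{thm:gap}). Thus the description of the two-well relaxation by laminates is false for general moduli, in every dimension $n\ge2$.

As for the third question, we show that $\D\cap\E\neq\emptyset$ for any finite family of mutually non-tangent wells, whatever the moduli and the loading (Theorem~\ref{thm:exist}). For the material of \cite{CMO18}, with Dirichlet conditions and no body forces, we prove
\begin{equation}\label{eq:bound}
 d(z,\D\cap\E)\le C\big(d(z,\D)+d(z,\D)^{1/3}\big)\qquad\text{for all } z\in\E ,
\end{equation}
with the optimal exponent (Theorem~\ref{thm:bound}). Hence the recovery sequence of a relaxed solution can be chosen to consist of exact solutions. The same holds for the three wells of a cubic-to-tetragonal transformation.

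Since \cite{CMO18}, the theory has been extended to finite elasticity \cite{CMO20} and to viscous fluids \cite{LSS23}. In the latter work the relaxed functional is identified abstractly as an $\mathcal A$-quasiconvex envelope in the sense of \cite{FM99}. R\"oger and Schweizer \cite{RS20} computed the relaxation of a linear law with a single outlier. The classical relaxation of the two-well \emph{energy}, which is a different problem, is treated in \cite{Koh91} for equal moduli and in \cite{CB08} for unequal ones. The special role of a common shear modulus goes back to Hill \cite{Hil63}. Our lower bounds, like those of \cite{CMO18}, rest on compensated compactness \cite{Tar79}.

That laminates need not exhaust all microstructures was discovered by \v Sver\'ak \cite{Sve92a}. We use his idea of superposing plane waves in a subspace, as well as his truncated determinant \cite{Sve92b}. Recently, Bogdan \cite{Bog26}, improving on an example of Cao, gave two quadratic wells on $\R^{2\times4}$ whose quasiconvex and rank-one convex envelopes differ. Counterexamples for Hessians are given in \cite{ABGP26}. Our example concerns strain-stress pairs in isotropic elasticity.

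Exact solutions of equilibrium equations have been constructed by convex integration \cite{MS03}. We use instead Ekeland's principle on the space of phase distributions, much as Ekeland used it in optimal control \cite{Eke74}. The states that it selects are stable in the sense of the rate-independent theory of \cite{MTL02}. The passage from such stability to a pointwise threshold condition appears, for damage, in \cite{GL09}.

We do not determine the relaxed set for $k>1$ or for general unequal moduli, and we do not know whether Theorem~\ref{thm:exist} holds for tangent wells.

\section{Multi-well materials}

\subsection{General setting}

Let $n\ge2$ and $\Sym=\R^{n\times n}_{\rm sym}$. Let $\Omega\subset\R^n$ be a bounded, connected Lipschitz domain, and let $\Gamma_D\subset\partial\Omega$ be nonempty and relatively open. The phase space $Z=L^2(\Omega;\Sym\times\Sym)$ carries the norm
\[
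 \|(\eps,\sigma)\|^2=\int_\Omega\Big(\frac12\C\eps\cdot\eps+\frac12\C^{-1}\sigma\cdot\sigma\Big)dx ,
\]
and distances in $\Sym\times\Sym$ are measured with the same integrand. All elasticity tensors are symmetric and positive definite. If the phases have a common tensor, we take it as $\C$.

Let $V=\{v\in H^1(\Omega;\R^n): v=0\text{ on }\Gamma_D\}$ and $g\in H^1(\Omega;\R^n)$. Let $\ell\in V^*$ be the work of the body forces $f\in L^2$ and of the applied tractions. Writing $e(u)$ for the symmetrized gradient, we define the constraint set
\[
 \E=\Big\{(e(u),\sigma)\in Z:\ u\in g+V,\ \int_\Omega\sigma\cdot e(v)\,dx=\ell(v)\ \text{ for all }v\in V\Big\}.
\]
It is a translate of the closed subspace $\E_0=e(V)\times e(V)^\perp$. The material has the wells
\[
 W_i(\eps)=\tfrac12\C_i(\eps-a_i)\cdot(\eps-a_i)+W_i^0,\qquad i=1,\dots,N,
\]
and its data sets are
\[
 \D_\loc=\bigcup_i\big\{(\eps,DW_i(\eps)):W_i(\eps)=\min_jW_j(\eps)\big\},\qquad
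 \D=L^2(\Omega;\D_\loc).
\]
For $y\in Z$ we set
\[
 \bar F(y)=\inf\Big\{\liminf_{h\to\infty}d^2(y+w_h,\D):\ w_h\in\E_0,\ w_h\weakto0\Big\},
 \qquad \bar\D=\{\bar F=0\}.
\]
The function $\bar F^{1/2}$ is $1$-Lipschitz. Every $\zeta=(\eps,\sigma)\in\Sym\times\Sym$ satisfies $\sigma\cdot\eps\ge c|\zeta|^2-C(1+d^2(\zeta,\D_\loc))$, while $\int\sigma\cdot\eps=0$ on $\E_0$. Therefore
\[
 \|w\|\le C\big(1+\|y\|+d(y+w,\D)\big)\qquad\text{for }w\in\E_0 .
\]
Since the weak topology is metrizable on bounded sets, we may take diagonal sequences. Thus the infimum defining $\bar F$ is attained, and
\begin{equation}\label{eq:lsc}
 \bar F(y)\le\liminf_{h\to\infty}\bar F(y+w_h)\qquad\text{if }w_h\weakto0,\quad d(w_h,\E_0)\to0 .
\end{equation}

On $\E$, the function $\bar F$ is the weakly lower semicontinuous envelope of $d^2(\cdot,\D)$. Moreover, $\bar\D\times\E$ is the Data relaxation of $\D\times\E$ in the sense of \cite{CMO18}. That is, it consists of the weak limits $(y,z)$ of sequences $(y_h,z_h)\in\D\times\E$ for which $y_h-z_h$ converges strongly, as one sees by taking $w_h=z_h-z$. We call the elements of $\D\cap\E$ \emph{exact solutions} and those of $\bar\D\cap\E$ \emph{relaxed solutions}.

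\subsection{Oscillations and lower semicontinuity}

For $\nu\in S^{n-1}$, with $c\odot\nu=\frac12(c\otimes\nu+\nu\otimes c)$, let
\[
 \Lambda_\nu=\{(c\odot\nu,\sigma)\in\Sym\times\Sym:\ c\in\R^n,\ \sigma\nu=0\},\qquad\Lambda=\bigcup_\nu\Lambda_\nu .
\]
An \emph{oscillation} is a periodic field on $\R^n$ that is a finite sum of terms $\varpi(x\cdot\nu)\lambda$, where $\lambda\in\Lambda_\nu$ and $\varpi$ is bounded and periodic with mean zero.

\begin{lemma}\label{lem:osc}
\begin{itemize}
\item[i)] If $\psi$ is an oscillation and $A\subset\Omega$ is measurable, then $d(1_A\psi(h\,\cdot),\E_0)\to0$ as $h\to\infty$.
\item[ii)] Let $K\ne\emptyset$ satisfy $L^2(\Omega;K)\subset\bar\D$. Let $Q_K(\zeta)$ be the infimum, over all oscillations $\psi$, of the mean of $d^2(\zeta+\psi,K)$. Then $\bar F(y)\le\int_\Omega Q_K(y)\,dx$ for all $y\in Z$.
\end{itemize}
\end{lemma}

\begin{proof}
For i) it suffices to treat one term, with $\lambda=(c\odot\nu,\sigma)$, and to replace $1_A$ by $\phi\in C_c^\infty(\Omega)$. If $\Pi$ is a bounded primitive of $\varpi$, the strain component is $e(h^{-1}\phi\,\Pi(hx\cdot\nu)c)+O(1/h)$. The stress component has compact support, and its divergence $\varpi(hx\cdot\nu)\sigma\nabla\phi$ tends weakly to zero in $L^2$. By the theorems of Rellich and Korn, its projection onto $e(V)$ tends strongly to zero.

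For ii), note that $Q_K^{1/2}$ is $1$-Lipschitz, so we may assume $y=\sum_j1_{A_j}\zeta_j$ with a finite partition $(A_j)$. The hypothesis gives $\bar F(y')\le\int d^2(y',K)\,dx$ for all $y'\in Z$. Now apply \eqref{eq:lsc} with $w_h=\sum_j1_{A_j}\psi_j(h\,\cdot)$ and optimize over the $\psi_j$.
\end{proof}

Let $\D^{(0)}_\loc=\D_\loc$, and let $\D^{(m+1)}_\loc$ be the union of the segments $[\zeta,\zeta']$ with $\zeta,\zeta'\in\D^{(m)}_\loc$ and $\zeta-\zeta'\in\Lambda$. By the lemma and induction,
\begin{equation}\label{eq:lam}
 L^2(\Omega;\D^{(m)}_\loc)\subset\bar\D\qquad\text{for all }m.
\end{equation}
A \emph{laminate} with barycenter $\zeta_0$ is a finite martingale $\zeta_0,\dots,\zeta_m$ in which every step splits the current value into two values whose difference lies in $\Lambda$. We denote by $\D^{\rm lam}_\loc$ the set of those $\zeta_0$ for which the expectation $\Ex\,d^2(\zeta_m,\D_\loc)$ can be made arbitrarily small, with no bound on $m$. This set is closed and contains every $\D^{(m)}_\loc$.

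We use Tartar's theorem on quadratic forms in the following version.

\begin{lemma}\label{lem:tartar}
Let $L\subset\Sym\times\Sym\times\R^m$ be a subspace, and let $Q$ be a quadratic form that is nonnegative on $L\cap(\Lambda\times\R^m)$. Suppose that $U_h=(y_h,\mu_h)\weakto U=(y,\mu)$ in $L^2$, that $U_h-U\in L$ a.e., and that $d(y_h-y,\E_0)\to0$. Then
\[
 \int_\Omega\phi\,Q(U)\,dx\le\liminf_{h\to\infty}\int_\Omega\phi\,Q(U_h)\,dx\qquad\text{for all }0\le\phi\in C_c(\Omega).
\]
\end{lemma}

When $L$ is the whole space, this is \cite[Theorem~11]{Tar79} combined with Korn's inequality. The general case follows as in \cite[Lemma~3.17]{CMO18}: for each $\delta>0$, the form $Q+\delta|\cdot|^2+C_\delta\,d^2(\cdot,L)$ is nonnegative on $\Lambda\times\R^m$ if $C_\delta$ is large, and one applies the first case to $U_h-U$.

\section{Relaxation of the two-well problem}

\subsection{Equal elastic moduli}\label{sec:equal}

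Let $N=2$, $\C_1=\C_2=\C$ and $a_1\ne a_2$, and write $|p|_\C^2=\C p\cdot p$. After a translation of phase space \cite[Remark~3.7]{CMO18} and a dilation, the wells are $\pm b$, they have equal heights, and $|b|_\C=1$. Set
\[
 \alpha(\nu)=\min_{c\in\R^n}|c\odot\nu-b|_\C^2,\qquad\alpha_-=\min_{\nu}\alpha(\nu).
\]
For $\zeta=(\eps,\sigma)$ let $p=\eps-\C^{-1}\sigma$ and $s=(\C\eps+\sigma)\cdot b$. With $l=(l_++l_-)/2$, define
\[
 \calL(\zeta,\mu,l_\pm)=|p-\mu b|_\C^2-(1-\mu^2)\,l\,(l+2-4\alpha_-)
 -\sum_\pm\frac{1\pm\mu}2\,l_\pm\,(l_\pm+2\pm2s).
\]

\begin{thm}[The relaxed distance]\label{thm:envelope}
For every $y\in Z$,
\[
 \bar F(y)=\int_\Omega\varphi(y)\,dx,\qquad
 \varphi(\zeta)=\frac14\,\min_{|\mu|\le1}\ \max_{l_+,l_-\ge0}\ \calL(\zeta,\mu,l_\pm).
\]
The zero set of $\varphi$ is the union of $\D_\loc$ and the set \eqref{eq:CMO}.
\end{thm}

\begin{proof}
a) {\sl Two identities.} With $p'=\eps+\C^{-1}\sigma$ we have $4|\zeta|^2=|p|_\C^2+|p'|_\C^2$ and $s=\C p'\cdot b$. The two phases are $\D^\pm_\loc=\{p=\pm b,\ 1\pm s\ge0\}$. Hence
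\begin{equation}\label{eq:dual}
 4d^2(\zeta,\D^\pm_\loc)=|p\mp b|_\C^2+\min\{0,1\pm s\}^2=\max_{l_+,l_-\ge0}\calL(\zeta,\pm1,l_\pm).
\end{equation}
For fixed $l_\pm$, the function $\calL$ is a polynomial of degree two in $(\zeta,\mu)$, with quadratic part
\[
 Q_l(\zeta,\mu)=|p-\mu b|_\C^2+\mu^2l\,(l+2-4\alpha_-)-2l\mu s .
\]
Let $R_\nu$ be the $\C$-orthogonal reflection of $\Sym$ that fixes $\R^n\odot\nu$. The map $\zeta\mapsto p$ is an isomorphism of $\Lambda_\nu$ onto $\Sym$, and $p'=R_\nu p$ on $\Lambda_\nu$. Since $\C R_\nu b\cdot b=1-2\alpha(\nu)$, we obtain
\begin{equation}\label{eq:square}
 Q_l=|p-\mu b-\mu lR_\nu b|_\C^2+4l\mu^2(\alpha(\nu)-\alpha_-)\ge0\qquad\text{on }\Lambda_\nu\times\R .
\end{equation}

b) {\sl Lower bound.} Let $y_h=y+w_h$ realize $\bar F(y)$, and let $\mu_h(x)\in\{\pm1\}$ label a phase nearest to $y_h(x)$. Along a subsequence, $\mu_h\weakto\mu$ and the measures $4d^2(y_h,\D_\loc)\,dx$ converge weakly$^*$ to a measure $\mathfrak m\ge0$. By \eqref{eq:dual}, \eqref{eq:square} and Lemma~\ref{lem:tartar}, we have $\mathfrak m\ge\calL(y,\mu,l_\pm)\,dx$ for all constants $l_\pm\ge0$. Taking the supremum over rational $l_\pm$ gives $\mathfrak m\ge4\varphi(y)\,dx$.

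c) {\sl Upper bound.} By Lemma~\ref{lem:osc} it suffices to show that $4Q_{\D_\loc}(\zeta)\le\max_{l_\pm}\calL(\zeta,\mu,l_\pm)$ for every $\mu\in[-1,1]$. For $\mu=\pm1$ this follows from \eqref{eq:dual}. Let $|\mu|<1$ and choose $\nu$ with $\alpha(\nu)=\alpha_-$. For $\lambda\in\Lambda_\nu$, layer the states $\zeta_\pm=\zeta+(\pm1-\mu)\lambda$ in the proportions $(1\pm\mu)/2$. Put
\[
 \mathcal M(\lambda,l_\pm)=\sum_\pm\frac{1\pm\mu}2\,\calL(\zeta_\pm,\pm1,l_\pm)
 =\calL(\zeta,\mu,l_\pm)+(1-\mu^2)\,Q_l(\lambda,1).
\]
One summand involves only $l_+$ and the other only $l_-$, so \eqref{eq:dual} gives $4Q_{\D_\loc}(\zeta)\le\min_\lambda\max_{l_\pm}\mathcal M$. The quadratic polynomial $\mathcal M$ is strongly convex in $\lambda$ and strongly concave in $(l_+,l_-)$. We may therefore exchange minimum and maximum. Since $\min_\lambda Q_l(\lambda,1)=0$ by \eqref{eq:square}, the claim follows.

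d) {\sl The zero set.} The values $\mu=\pm1$ contribute $\D_\loc$. For $|\mu|<1$, the maximum of the concave function $l_\pm\mapsto\calL$ is zero if and only if $p=\mu b$ and both partial derivatives at the origin are nonpositive. If $p=\mu b$, then $s=\mu+2\sigma\cdot b$, and these derivatives equal
\[
 -2(1\pm\mu)\big[1-\alpha_-\pm(\sigma\cdot b+\alpha_-\mu)\big].
\]
This gives \eqref{eq:CMO}.
\end{proof}

\subsection{Unequal bulk moduli}

We now let $N=2$ and
\[
 \C_i\eps=2G\eps+(M_i-2G)(\tr\eps)\,\Id,\qquad\kappa:=M_1-M_2>0 .
\]
Positive definiteness implies $M_i>G$. The positions and heights of the wells are arbitrary, so that
\[
 W_1-W_2=\frac\kappa2X^2+Y,\qquad X=\tr\eps,\quad Y=q\cdot\eps+r,
\]
for some $q\in\Sym$ and $r\in\R$. Let $q_-\le q_+$ be the extreme eigenvalues of $q$. They coincide exactly when $a_1-a_2\in\R\,\Id$.

\begin{thm}[Relaxation by simple laminates]\label{thm:bulk}
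The set $\D^{(1)}_\loc$ consists of $\D_\loc$ and of the states $(\eps,\sigma)$ for which there are $\theta\in(0,1)$ and $X_1,X_2\in\R$ with
\begin{gather}
 X=\theta X_1+(1-\theta)X_2,\qquad\sigma=DW_2(\eps)+\theta\,(q+\kappa X_1\Id),\label{eq:h1}\\
 t:=M_2X_2-M_1X_1\in[q_-,q_+],\label{eq:h2}\\
 \frac\kappa2X_1^2+Y-(1-\theta)\Delta\ \le\ 0\ \le\ \frac\kappa2X_2^2+Y+\theta\Delta,\label{eq:h3}
\end{gather}
where $\Delta=t(X_2-X_1)+(q_+-t)(t-q_-)/G$. With $k$ as in \eqref{eq:k},
\[
 \bar\D=L^2(\Omega;\D^{(1)}_\loc)\qquad\text{if and only if}\qquad k\le1\ \text{ or }\ q_-=q_+ .
\]
\end{thm}

For instance, if $n=3$ and the softer phase has Poisson's ratio $1/4$, the formula holds for all ratios of the bulk moduli up to $41/5$.

\begin{proof}
a) {\sl Simple laminates.} Both phases satisfy the affine relation
\begin{equation}\label{eq:affine}
 \sigma=DW_2(\eps)+\theta q+(\xi-M_2X)\,\Id ,
\end{equation}
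with $(\theta,\xi)=(1,M_1X)$ in phase 1 and $(\theta,\xi)=(0,M_2X)$ in phase 2. We mark differences of solutions of \eqref{eq:affine} by a dot. If $\dot\eps=c\odot\nu$, then $\dot X=c\cdot\nu$ and
\[
 \dot\sigma\nu=G(c-\dot X\nu)+\dot\theta\,q\nu+\dot\xi\,\nu .
\]
Put $t=\nu\cdot q\nu$. Then $\dot\sigma\nu=0$ if and only if $\dot\xi=-t\dot\theta$ and $c=\dot X\nu-\dot\theta(q\nu-t\nu)/G$. The differences in $\Lambda_\nu$ are thus parametrized by $(\dot\theta,\dot X)\in\R^2$, and they obey
\begin{equation}\label{eq:cone}
 \dot\xi=-t\dot\theta,\qquad
 \dot Y=t\dot X-\frac{(q_+-t)(t-q_-)-\omega}{G}\,\dot\theta ,
\end{equation}
where $\omega=\nu\cdot(q_+\Id-q)(q-q_-\Id)\nu\ge0$. Every $t\in[q_-,q_+]$ occurs with $\omega=0$, for a suitable $\nu$ in the span of two extreme eigenvectors.

Distinct states of one phase are never $\Lambda$-connected, because $\dot\sigma\cdot\dot\eps=0$ on $\Lambda$. For a connection between the phases, \eqref{eq:cone} gives \eqref{eq:h2} and $Y_2-Y_1=\Delta-\omega/G$. At the point with fraction $\theta$ of phase 1 we have
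\[
 Y_1=Y-(1-\theta)(Y_2-Y_1),\qquad Y_2=Y+\theta(Y_2-Y_1).
\]
Hence the conditions $\frac\kappa2X_1^2+Y_1\le0\le\frac\kappa2X_2^2+Y_2$ on the endpoints imply \eqref{eq:h3}, and are equivalent to it when $\omega=0$. This proves the first assertion.

b) {\sl Sufficiency.} One inclusion is \eqref{eq:lam}. For the other, let $y\in\bar\D$. Take $y_h\in\D$ with $y_h\weakto y$ and $d(y_h-y,\E_0)\to0$, and let $\theta_h\in\{0,1\}$, $\xi_h$, $X_h$, $Y_h$ be the associated fields. By \eqref{eq:cone}, Lemma~\ref{lem:tartar} applies to the two forms
\[
 Q'=-(\dot\xi+q_+\dot\theta)(\dot\xi+q_-\dot\theta),\qquad
 Q''=\dot\theta\dot Y+\dot\xi\dot X+Q'/G .
\]

Consider the finite-dimensional space of functions $P$ on $\{0,1\}\times\R^2$ that are polynomials of degree at most two in $(X,Y)$. Along a subsequence, all the measures $P(\theta_h,X_h,Y_h)\,dx$ converge weakly$^*$. Let $\langle P\rangle$ be the density of the absolutely continuous part of the limit. At almost every point, $\langle\cdot\rangle$ is a linear functional that is nonnegative on those $P$ which are nonnegative on the data. We fix such a point.

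Let $\chi_i$ be the indicator of phase $i$, and set $\theta_i=\langle\chi_i\rangle$. Choose $X_i,Y_i$ with $\langle\chi_iX\rangle=\theta_iX_i$ and $\langle\chi_iY\rangle=\theta_iY_i$; by the Cauchy--Schwarz inequality this is possible even if $\theta_i=0$. Put $\Sigma_i=\langle\chi_i(X-X_i)^2\rangle\ge0$, and define $t$ and $\Delta$ as in the statement. We split the covariances into the parts between and within the phases. The inequalities for $Q'$ and $Q''$ then read
\begin{align}
 \sum_iM_i^2\,\Sigma_i&\le\theta_1\theta_2\,(q_+-t)(t-q_-),\label{eq:v1}\\
 \sum_i\frac{M_i(M_i-G)}G\,\Sigma_i&\le\theta_1\theta_2\,(\Delta-Y_2+Y_1).\label{eq:v2}
\end{align}
The sign of $W_1-W_2$ in each phase gives
\begin{equation}\label{eq:v3}
 \theta_1\Big(\frac\kappa2X_1^2+Y_1\Big)+\frac\kappa2\Sigma_1\le0\le
 \theta_2\Big(\frac\kappa2X_2^2+Y_2\Big)+\frac\kappa2\Sigma_2 .
\end{equation}

The limit $y$ satisfies \eqref{eq:h1} with $\theta=\theta_1$, and $Y=\theta_1Y_1+\theta_2Y_2$. If $\theta\in\{0,1\}$, then $\Sigma_1=\Sigma_2=0$ by \eqref{eq:v1}, and \eqref{eq:v3} shows that $y(x)\in\D_\loc$. Let $0<\theta<1$. Then \eqref{eq:v1} gives \eqref{eq:h2}. From \eqref{eq:v2} we get $Y_2-Y_1\le\Delta$, and with it the first inequality in \eqref{eq:h3}. Finally,
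\[
 \frac\kappa2\Sigma_2\le\theta_1\theta_2\,(\Delta-Y_2+Y_1).
\]
This follows from \eqref{eq:v2} if $k\le1$, while $\Sigma_2=0$ by \eqref{eq:v1} if $q_-=q_+$. Inserting it in \eqref{eq:v3} yields the second inequality in \eqref{eq:h3}.

c) {\sl Necessity.} Let $k>1$ and $q_-<q_+$. Take a state $\zeta_1$ on the graph of $DW_1$; its coordinates $X_1,Y_1$ can be prescribed freely. For $t\in[q_-,q_+]$, step a) with $\omega=0$ provides a state $\zeta_2(t)$ on the graph of $DW_2$ that is $\Lambda$-connected to $\zeta_1$, with $X_2=(M_1X_1+t)/M_2$. At this state, $W_1-W_2$ takes the value
\[
\begin{split}
 \Phi(t)&=Y_1+\Delta+\frac\kappa2X_2^2\\
 &=Y_1+\frac\kappa2X_1^2+\frac{(q_+-t)(t-q_-)}G+\frac{M_1+M_2}2(X_2-X_1)^2 .
\end{split}
\]
The coefficient of $t^2$ is $(k-1)(1/G-1/M_2)>0$, and that of $tX_1$ is nonzero. We can therefore choose $X_1$ so that $\Phi$ is minimal at $t_0=(q_-+q_+)/2$, and then $Y_1$ so that $\Phi(t_0)<0<\Phi(q_\pm)$. The second expression for $\Phi$ shows that $\zeta_1\in\D_\loc$.

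Let $\lambda_\pm=\zeta_2(q_\pm)-\zeta_1$ and let $s>0$ be small. The point $\zeta=\zeta_1+s\lambda_-+s\lambda_+$ lies on the $\Lambda$-segment joining $\zeta_1+s\lambda_-\in\D^{(1)}_\loc$ to $s\zeta_2(q_-)+(1-s)\zeta_2(q_+)\in\D_\loc$. Thus $\zeta\in\D^{(2)}_\loc$. Since $q$ and $\Id$ are linearly independent, \eqref{eq:h1} determines the parameters of $\zeta$ uniquely: they are $\theta=1-2s$, $X_1$ and $t=t_0$. As $s\to0$, the right-hand side of \eqref{eq:h3} tends to $\Phi(t_0)<0$. Hence $\zeta\notin\D^{(1)}_\loc$.
\end{proof}

\subsection{Failure of lamination}

Step c) might suggest that for $k>1$ one merely needs laminates of higher order. In general this is not enough.

\begin{thm}[States that are not laminates]\label{thm:gap}
For every $k>1$ there is a constant $M(k)$ with the following property. If the moduli have contrast $k$, $M_2>M(k)\,G$ and $q_-<q_+$, then $\bar\D$ contains a constant field whose value does not belong to $\D^{\rm lam}_\loc$.
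\end{thm}

\begin{proof}
a) {\sl Coordinates.} Translating the strain by a multiple of $\Id$ adds a multiple of $\Id$ to $q$. After such a translation, further translations, a rescaling and a rotation of the axes, we may assume
\[
 G=1,\quad q_\pm=\pm1,\quad qe_1=e_2,\quad qe_2=e_1,\quad r=0,\quad DW_2(0)=0 .
\]
Let $L$ be the linear space of states that satisfy \eqref{eq:affine} for some $\theta,\xi$. Then $\theta$ and $\xi$ are linear functions on $L$, and so are
\[
 \eta=(Y+\theta)/\beta,\qquad\pi=X-\xi/M_2,\qquad\text{where }\beta=1-1/M_2 .
\]
On $\Lambda_\nu\cap L$, the relations \eqref{eq:cone} become
\begin{equation}\label{eq:cone2}
 \dot\xi=-t\dot\theta,\qquad\dot\eta=(t^2+\omega/\beta)\,\dot\theta+t\dot\pi/\beta,
 \qquad|t|\le1,\quad0\le\omega\le1 .
\end{equation}
Phase 2 is the set $\{\theta=\pi=0,\ \eta\ge-k\xi^2\}$. Phase 1 is contained in $\{\theta=1,\ |\pi|\le|\xi|/M_2\}$ and contains $\{\theta=1,\ \xi=\pi=0,\ \eta\le1\}$.

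The construction takes place in $L_0=L\cap\{\pi=0\}$, and we record only the coordinates $(\theta,\xi,\eta)$. For $\nu$ in the $(e_1,e_2)$-plane there is $\lambda_\nu\in\Lambda_\nu\cap L_0$ with coordinates $(1,-t,t^2)$, where $t=2\nu_1\nu_2$. The essential point is that the two normals $e_1$ and $e_2$ give the same direction $(1,0,0)$.

b) {\sl Construction.} We claim that a point of $L_0$ belongs to $\D^{(2)}_\loc$ if
\begin{equation}\label{eq:good}
 0<\theta<1\ \text{ and }\ \eta\ge0,\qquad\text{or}\qquad1/k<\theta<1,
\end{equation}
provided that $|\xi|+|\eta|$ is small, locally uniformly in $\theta$.

In the first case, the line with $t=\xi/(1-\theta)$ meets $\D_\loc$ at $(0,t,\eta-\theta t^2)$ and at $(1,0,\eta+(1-\theta)t^2)$. In the second case we use the line with $t=1$. In one direction it reaches $(0,\xi+\theta,\eta-\theta)$, which lies in $\D_\loc$ because $k\theta^2>\theta$. In the other direction it reaches $(\theta+s,\xi-s,\eta+s)$, where $s=(1-\theta+\xi)/2$. This point lies on the segment with $t=-1$ that joins the data points $(0,-1,\eta-\theta)$ and $(1,0,\eta+1-\theta)$. The claim follows.

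Let $\phi(s)=2\cos s+\cos2s$, which takes values in $[-\frac32,3]$. The closed set $\{\phi\le\frac52\}$ does not meet $2\pi\mathbb Z$. Subtracting $1$ from a Fej\'er kernel of high order, we obtain a cosine polynomial $S$ with mean zero and $S\le-\frac12$ on this set. All frequencies of $S(x_1)S(x_2)$ lie off the axes, where $t\neq0$. Hence there is an oscillation $\psi$, built from the $\lambda_\nu$, whose $\eta$-coordinate is $S(x_1)S(x_2)$.

For $a,\tau>0$, choose $\zeta_0\in L_0$ with coordinates $(1/k-a/2,\,0,\,-\tau/4)$ and consider the field
\[
 \zeta_0+a\phi(x_1)\lambda_{e_1}+a\phi(x_2)\lambda_{e_2}+\tau\psi(x).
\]
Its coordinates satisfy $\xi=O(\tau)$ and
\[
 \theta=\tfrac1k+a\big(\phi(x_1)+\phi(x_2)-\tfrac12\big)+O(\tau),\qquad
 \eta=\tau\big(S(x_1)S(x_2)-\tfrac14\big).
\]
If $\phi(x_1)\le\frac52$ and $\phi(x_2)\le\frac52$, then $\eta\ge0$. Otherwise $\theta\ge1/k+a/2+O(\tau)$. We choose first $a$ and then $\tau$ small, depending only on $k$. By \eqref{eq:good}, the field then takes values in $\D^{(2)}_\loc$. Lemma~\ref{lem:osc} and \eqref{eq:lam} show that the constant $\zeta_0$ belongs to $\bar\D$.

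c) {\sl Reduction to laminates in $L$.} Suppose that $\zeta_0\in\D^{\rm lam}_\loc$, and take a sequence of laminates with $\Ex\,d^2(\zeta_m,\D_\loc)\to0$. The map $T(\eps,\sigma)=\sigma-\C_2\eps$ restricts to isomorphisms $T_\nu:\Lambda_\nu\to\Sym$ with uniformly bounded inverses. If $P$ is the orthogonal projection onto the span of $q$ and $\Id$, then $L=\ker\,(1-P)T$.

Replace every increment $\lambda\in\Lambda_\nu$ by $T_\nu^{-1}PT\lambda\in\Lambda_\nu\cap L$. Martingale increments are orthogonal, so the mean square change of $\zeta_m$ is at most $C\,\Ex|(1-P)T\zeta_m|^2$, which tends to zero. We may thus assume that the laminates lie in $L$.

d) {\sl Separation.} Let $\tilde\eta$ be the martingale that starts at $-\tau/4$ and has increments $(t^2+\omega/\beta)\dot\theta$. We evaluate all quantities at the final step. By \eqref{eq:cone2} and orthogonality, $\Ex\tilde\eta^2$ is bounded, $\Ex\xi^2\le\operatorname{Var}\theta\le\frac14+o(1)$, and
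\begin{equation}\label{eq:defect}
 \Ex|\eta-\tilde\eta|^2\le\frac{\Ex\pi^2}{\beta^2}\le\frac{\Ex\xi^2}{\beta^2M_2^2}+o(1)
 \le\frac1{4(M_2-1)^2}+o(1).
\end{equation}
Consider the function
\[
 \Psi(\theta,\xi,\eta)=\big((1/k-\theta)_+\,(-\eta)_+-\xi^2\big)_+ .
\]
It equals the determinant of $\left(\begin{smallmatrix}1/k-\theta&\xi\\ \xi&-\eta\end{smallmatrix}\right)$ where this matrix is positive definite, and it vanishes elsewhere. Along a line with semidefinite direction, the determinant is a convex polynomial. The positive definite matrices on such a line, if any, form a half-line at whose endpoint the determinant vanishes. Hence $\Psi$ is convex along the line. This applies to all increments of $(\theta,\xi,\tilde\eta)$, so Jensen's inequality gives
\[
 \frac{a\tau}8\le\Ex\,\Psi(\theta,\xi,\tilde\eta).
\]

On the other hand, let $(\theta',\xi',\eta')$ be the coordinates of a data point nearest to $\zeta_m$. In either phase, $\Psi(\theta',\xi',\tilde\eta)\le|\eta'-\tilde\eta|$. Therefore
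\[
 \Psi(\theta,\xi,\tilde\eta)\le|\eta'-\tilde\eta|+|\theta-\theta'|\,|\tilde\eta|+|\xi^2-\xi'^2| .
\]
Taking expectations and using \eqref{eq:defect}, we find $a\tau/8\le1/(2(M_2-1))$. This is false if $M_2>M(k):=1+4/(a\tau)$.
\end{proof}

\section{Exact solutions}

\subsection{Existence}

We return to $N$ wells with arbitrary moduli. We call two wells \emph{tangent} if $W_i(\eps)=W_j(\eps)$ and $DW_i(\eps)=DW_j(\eps)$ for some $\eps$. Distinct wells with equal moduli are never tangent.

\begin{thm}[Attainment]\label{thm:exist}
If no two wells are tangent, then $\D\cap\E\ne\emptyset$. Moreover, the energy $\int_\Omega\min_iW_i(e(u))\,dx-\ell(u)$ has a minimizing sequence in $g+V$ that consists of displacements of exact solutions.
\end{thm}

For a measurable phase distribution $\chi:\Omega\to\{1,\dots,N\}$, let
\[
 J(\chi)=\min_{u\in g+V}\Big(\int_\Omega W_\chi(e(u))\,dx-\ell(u)\Big).
\]
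Let $u_\chi$ be the minimizer, $\eps_\chi=e(u_\chi)$ and $z_\chi=(\eps_\chi,DW_\chi(\eps_\chi))\in\E$. For $\tau\in\Sym$ we define
\[
 \gamma_j(\tau)=\max\big\{\tau\cdot\eta-\tfrac12\C_j\eta\cdot\eta:\ \eta=c\odot\nu\big\}.
\]
Taking $c$ and $\nu$ along an eigenvector of $\tau$, we see that $\gamma_j(\tau)\ge c_0|\tau|^2$ with $c_0>0$.

\begin{lemma}\label{lem:ekeland}
Let $\rho$ be a metric on $\{1,\dots,N\}$. For every $\chi_0$ there is $\chi$ such that
\begin{equation}\label{eq:descent}
 J(\chi)+\int_\Omega\rho(\chi,\chi_0)\,dx\le J(\chi_0)
\end{equation}
and such that, for all $i,j$ and a.e.\ on $\{\chi=i\}$,
\begin{equation}\label{eq:nucleation}
 W_i(\eps_\chi)-W_j(\eps_\chi)+\gamma_j\big(DW_i(\eps_\chi)-DW_j(\eps_\chi)\big)\le\rho(i,j).
\end{equation}
\end{lemma}

\begin{proof}
The phase distributions form a complete metric space under $\int\rho(\chi,\chi')\,dx$, and $J$ is bounded below. Subtracting the equilibrium equations gives
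\[
 \|\eps_{\chi'}-\eps_\chi\|_{L^2}\le C\,\big\|(1+|\eps_\chi|)1_{\{\chi'\ne\chi\}}\big\|_{L^2},
\]
so $J$ is continuous. Ekeland's principle \cite{Eke74} therefore yields $\chi$ with \eqref{eq:descent} and
\begin{equation}\label{eq:stable}
 J(\chi)\le J(\chi')+\int_\Omega\rho(\chi,\chi')\,dx\qquad\text{for all }\chi'.
\end{equation}

Fix a measurable set $A\subset\{\chi=i\}$, a matrix $\eta=c\odot\nu$ and $\theta\in(0,1)$. Let $A_h=\{x\in A:hx\cdot\nu\in\mathbb Z+(0,\theta)\}$, and let $\chi'$ equal $j$ on $A_h$ and $\chi$ elsewhere. Lemma~\ref{lem:osc} provides $v_h\in V$ with $e(v_h)-(1_{A_h}-\theta1_A)\eta\to0$ in $L^2$; in particular $v_h\weakto0$. We bound $J(\chi')$ by means of the displacement $u_\chi+v_h$ and let $h\to\infty$ in \eqref{eq:stable}. With $\eps=\eps_\chi$, the result is
\[
 \int_A\Big[\theta W_j(\eps+(1-\theta)\eta)+(1-\theta)W_i(\eps-\theta\eta)-W_i(\eps)+\theta\rho(i,j)\Big]dx\ge0 .
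\]
Divide by $\theta$ and let $\theta\to0$. Since $A$ is arbitrary,
\[
 W_j(\eps+\eta)-W_i(\eps)-DW_i(\eps)\cdot\eta+\rho(i,j)\ge0\qquad\text{a.e.\ on }\{\chi=i\}.
\]
Expanding $W_j$ and optimizing over a countable dense set of $\eta$ gives \eqref{eq:nucleation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $\Phi=W_i-W_j$ with $i\ne j$. If the affine map $D\Phi$ has no zero, then $|D\Phi|$ is bounded away from zero. If $D\Phi(\eps_*)=0$, then $\Phi(\eps_*)\ne0$ and $|\Phi-\Phi(\eps_*)|\le C|D\Phi|^2$. Hence there is $\delta>0$ such that $|\Phi|+c_0|D\Phi|^2>\delta$ on $\Sym$, for all pairs $i\ne j$.

Given $u_0\in g+V$, let $\chi_0$ select a lowest well at $e(u_0)$. Apply Lemma~\ref{lem:ekeland} with $\rho(i,j)=\delta$ for $i\ne j$. Then \eqref{eq:nucleation} forces $W_i(\eps_\chi)<W_j(\eps_\chi)$ on $\{\chi=i\}$, so that $z_\chi\in\D\cap\E$. The energy of $u_\chi$ is $J(\chi)\le J(\chi_0)$, which does not exceed the energy of $u_0$.
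\end{proof}

\subsection{Approximation by exact solutions}

We now assume that $\Gamma_D=\partial\Omega$, and that the wells are distinct, with a common tensor $\C$ and equal heights. We consider two cases.
\begin{itemize}
\item[I)] There are two wells $\pm b$, compatible or not, normalized as in Section~\ref{sec:equal}.
\item[II)] All differences $a_i-a_j$ have the form $c\odot\nu$, and $\C(a_i-a_j)\cdot(a_l-a_j)\ge0$ for all $i,j,l$. We translate so that $\sum_ia_i=0$.
\end{itemize}
Let $\mathbb A\subset\Sym$ be the span of the wells. We call the wells \emph{nondegenerate} if $\alpha(\nu)$ is not constant in case I, and if $(\R^n\odot\nu)\cap\mathbb A=\{0\}$ for some $\nu$ in case II. The three tetragonal variants of a cubic crystal fall under case II. They are nondegenerate, as $\nu=(1,1,1)/\sqrt3$ shows.

\begin{thm}[Distance to the exact solutions]\label{thm:bound}
In cases I and II the following statements hold.
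\begin{itemize}
\item[i)] If $f=0$, then \eqref{eq:bound} holds, with $C$ depending only on $\Omega$, $g$ and the material.
\item[ii)] If the wells are nondegenerate and $f\in L^2$ is arbitrary, then $z_h\in\E$ and $d(z_h,\D)\to0$ imply $d(z_h,\D\cap\E)\to0$.
\end{itemize}
Under either assumption, $\bar\D\cap\E$ is the weak closure of $\D\cap\E$.
\end{thm}

\begin{proof}
a) {\sl The metric and a quadratic form.} Let $\vartheta=1-\alpha_-$ in case I and $\vartheta=1$ in case II. All the $\gamma_j$ equal a single function $\gamma$, and $2\gamma(\C p)=|p|_\C^2-\min_{c,\nu}|c\odot\nu-p|_\C^2$. Hence
\begin{equation}\label{eq:gamma}
 \gamma(\C p)\le\tfrac\vartheta2|p|_\C^2\quad\text{for }p\in\mathbb A,\qquad\text{with equality for }p=a_i-a_j .
\end{equation}
In particular $\vartheta>0$. The function $\rho(i,j)=\frac\vartheta2|a_i-a_j|_\C^2$ is a metric; in case II the triangle inequality is precisely the angle condition. For this metric, \eqref{eq:nucleation} says that $z_\chi\in\D$.

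For $v\in H^1(\R^n;\R^n)$ and $m\in L^2(\R^n;\mathbb A)$, set
\[
 B(v,m)=\int_{\R^n}\big(|e(v)|_\C^2-2\,\C m\cdot e(v)+\vartheta|m|_\C^2\big)\,dx .
\]
By \eqref{eq:gamma} and Plancherel's theorem, $B\ge0$. We write $B(\cdot\,;\cdot)$ for the associated bilinear form, which therefore obeys the Cauchy--Schwarz inequality.

b) {\sl Choice of the exact solution.} Let $z\in\E$ and $\delta=d(z,\D)$. Choose a nearest point $y\in\D$, with phase distribution $\chi_0$. Write $p=a_{\chi_0}$, $u=u_{\chi_0}$ and $\eps=e(u)$. Both $y$ and $z_{\chi_0}$ satisfy $\sigma-\C\eps=-\C p$. Thus $(\eps',\sigma')=z-z_{\chi_0}\in\E_0$ satisfies $\|\sigma'-\C\eps'\|_{L^2}\le C\delta$. Since $\int\sigma'\cdot\eps'=0$, it follows that $\|z-z_{\chi_0}\|\le C\delta$.

Let $\chi$ be given by Lemma~\ref{lem:ekeland}, so that $z_\chi\in\D\cap\E$. Put $m=a_\chi-p$ and $v=u_\chi-u\in H^1_0$. The equilibrium equations give
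\begin{equation}\label{eq:orth}
 \int_\Omega\C m\cdot e(v)\,dx=\int_\Omega|e(v)|_\C^2\,dx .
\end{equation}
Consequently $R:=\|z_\chi-z_{\chi_0}\|$ satisfies $R^2=\frac12\int|m|_\C^2\,dx$, and it remains to estimate $R$. We extend $v$, $m$ and $p$ by zero. We extend $u$ to $\R^n$ with an $H^1$ norm bounded independently of $\chi_0$.

c) {\sl Two estimates.} Let $H=\int_\Omega(W_{\chi_0}(\eps)-W_\chi(\eps))\,dx$. The integrand is an affine function of the strain with gradient $\C m$, and it is nonpositive at the strain of $y$. Hence $H\le C\delta R$. Moreover,
\[
 J(\chi)=J(\chi_0)-H-\frac12\int_\Omega|e(v)|_\C^2\,dx,\qquad
 \int_\Omega\rho(\chi,\chi_0)\,dx=\vartheta R^2 .
\]
By \eqref{eq:orth}, $B(v,m)=2\vartheta R^2-\int|e(v)|_\C^2\,dx$. Thus \eqref{eq:descent} yields
\begin{equation}\label{eq:Bsmall}
 0\le B(v,m)\le2H\le C\delta R .
\end{equation}

The form $B$ is degenerate, so this alone does not bound $R$. However, $(1-\vartheta)|a_i|_\C^2$ is independent of $i$ in both cases, and therefore
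\[
 H=\int_\Omega(\C m\cdot\eps-\vartheta\,\C p\cdot m)\,dx-\vartheta R^2 .
\]
Together with $\int\C(\eps-p)\cdot e(v)\,dx=\ell(v)$, this gives
\[
 B(u,p\,;v,m)=\ell(v)-H-\vartheta R^2 .
\]
Since $H\ge0$ and $B(u,p)\le C$, the Cauchy--Schwarz inequality and \eqref{eq:Bsmall} imply
\begin{equation}\label{eq:key}
 \vartheta R^2\le\ell(v)+C(\delta R)^{1/2}.
\end{equation}

d) {\sl Conclusion.} If $f=0$, then $\ell=0$ and \eqref{eq:key} gives $R^3\le C\delta$. This proves i).

For ii), the pairs $(v_h,m_h)$ are bounded in $H^1\times L^2$. By \eqref{eq:Bsmall} and convexity, every weak limit point satisfies $B(v,m)=0$. Nondegeneracy means that the symbol of $B$, a quadratic form on $\R^n\times\mathbb A$, is positive definite at one frequency. Its determinant is a polynomial in the frequency, so it is positive definite at almost every frequency. Hence $v=0$. Thus $\ell(v_h)\to0$, and $R_h\to0$ by \eqref{eq:key}.

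Finally, every relaxed solution is the weak limit of states $z_h\in\E$ with $d(z_h,\D)\to0$, and hence of exact solutions. The converse follows from the definition of $\bar\D$, because $\D\cap\E$ is bounded.
\end{proof}

\begin{remark}[Sampled data]
In the situation of i), let $\D_h$ be at Hausdorff distance at most $t_h\le1$ from $\D$, and let $z_h$ minimize $d(\cdot,\D_h)$ on $\E$ up to an error $t_h$. Then $d(z_h,\D)\le3t_h$, so $z_h$ is within $Ct_h^{1/3}$, in norm, of an exact solution. In this setting, \cite[Theorems~3.2 and~3.3]{CMO18} give weak convergence of a subsequence to a relaxed solution.
\end{remark}

We do not know whether nondegeneracy is needed in ii). The following examples concern the exponent, the boundary condition and the class of wells.

\begin{example}[The exponent $1/3$ is optimal]
Consider case I with any $\Omega$, $\C$ and $b$. Let $\hat\eps=c\odot\nu$ attain $\alpha_-$. Then $\C b\cdot\hat\eps=\vartheta$ and $\hat\lambda=(\hat\eps,\C(\hat\eps-b))\in\Lambda$. For $f=0$ and $g(x)=2\hat\eps x$, the constant $z_+=(2\hat\eps,\C(2\hat\eps-b))$ is an exact solution.

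It is the only one. Indeed, suppose that an exact solution has strain $2\hat\eps+e(v)$ and is in the phase $-b$ on the set $A$. With $m=-2b1_A$, the phase condition and \eqref{eq:orth} give
\[
 0\le\int_\Omega\C m\cdot(2\hat\eps+e(v))\,dx=-B(v,m).
\]
Hence $B(v,m)=0$, and so $0=B(v,m\,;0,b1_\Omega)=-2\vartheta|A|$.

Now layer the states $\zeta=z_++2\theta(\hat\eps,\C\hat\eps)$ and $\zeta-2\hat\lambda$ in the proportions $1-\theta$ and $\theta$. Their mean is a constant state with strain $2\hat\eps$, so it lies in $\E$. The first state lies in $\D_\loc$, and the second is within $C\theta$ of $(0,\C b)\in\D_\loc$. For small $\theta$, Lemma~\ref{lem:osc} thus gives $z\in\E$ with $d(z,\D)\le C\theta^{3/2}$ and $d(z,\D\cap\E)\ge c\,\theta^{1/2}$.
\end{example}

\begin{example}[Tractions]
Let $n=2$, $\C=\Id$, and take the wells $\pm b$ with $b=e_1\odot e_2$. Let $\Omega=(-1,1)\times(0,1)$, $\Gamma_D=(-1,0)\times\{0\}$, $g=0$ and $\ell(v)=\int b\cdot e(v)\,dx$, which is a pure traction. The displacement $\bar u=(x_2,(x_1)_+)$ and the stress $b$ form a relaxed solution, since their values lie on the $\Lambda$-segment from $(0,b)$ to $(2b,b)$.

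An exact solution has $e(u)=\sigma+\mu b$ with $\mu=\pm1$ and $(\mu-1)(\sigma-b)\cdot b\ge0$. Testing with $u-(2x_2,0)\in V$ gives
\[
 \int_\Omega\big(|\sigma-b|^2+(\mu-1)(\sigma-b)\cdot b\big)\,dx=0,
\]
so that $\sigma=b$. Hence $u=(u_1(x_2),u_2(x_1))$, with $u_1'+u_2'\in\{0,2\}$ and $u_2=0$ for $x_1<0$. It follows that $u_1'\equiv0$, or $u_1'\equiv2$, or $u_2\equiv0$. This alternative is weakly closed, and $\bar u$ violates it. Thus exact solutions need not be weakly dense under mixed boundary conditions.
\end{example}

\begin{example}[Three collinear wells]
With the same $\C$ and $b$, take the well $0$ at height $0$ and the wells $\pm b$ at height $|b|^2/2$. Then $\sigma\cdot\eps\ge|\sigma|^2$ on $\D_\loc$. For $\Gamma_D=\partial\Omega$, $g=0$ and $f=0$, an exact solution therefore has $\sigma=0$ and $e(u)\in\R b$, which forces $u=0$. On the other hand, fine layers of the data points $(\pm b,0)$ give $z_h\in\E$ with $d(z_h,\D)\to0$ and $\|z_h\|\ge c>0$. Hence statements i) and ii) of Theorem~\ref{thm:bound} do not extend to all multi-well materials, even with equal moduli.
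\end{example}

\begin{thebibliography}{ABGP26}

\bibitem[ABGP26]{ABGP26}
A.~Agazzi, G.~Bruno, A.~Guerra and F.~Pasqualotto.
Morrey's problem in $\R^{2\times4}$ and $\R^{3\times3}_{\rm sym}$.
Preprint, arXiv:2608.12298, 2026.

\bibitem[Bog26]{Bog26}
P.~Bogdan. On fourteen problems in the theory of composites.
Preprint, arXiv:2611.29402, 2026.

\bibitem[CB08]{CB08}
I.~V. Chenchiah and K.~Bhattacharya.
The relaxation of two-well energies with possibly unequal moduli.
{\em Arch. Ration. Mech. Anal.}, 187:409--479, 2008.

\bibitem[CMO18]{CMO18}
S.~Conti, S.~M\"uller and M.~Ortiz. Data-Driven problems in elasticity.
{\em Arch. Ration. Mech. Anal.}, 229:79--123, 2018. arXiv:1708.02880.

\bibitem[CMO20]{CMO20}
S.~Conti, S.~M\"uller and M.~Ortiz. Data-Driven finite elasticity.
{\em Arch. Ration. Mech. Anal.}, 237:1--33, 2020.

\bibitem[Eke74]{Eke74}
I.~Ekeland. On the variational principle.
{\em J. Math. Anal. Appl.}, 47:324--353, 1974.

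\bibitem[FM99]{FM99}
I.~Fonseca and S.~M\"uller.
$\mathcal A$-quasiconvexity, lower semicontinuity, and Young measures.
{\em SIAM J. Math. Anal.}, 30:1355--1390, 1999.

\bibitem[GL09]{GL09}
A.~Garroni and C.~J. Larsen. Threshold-based quasi-static brittle damage evolution.
{\em Arch. Ration. Mech. Anal.}, 194:585--609, 2009.

\bibitem[Hil63]{Hil63}
R.~Hill. Elastic properties of reinforced solids: some theoretical principles.
{\em J. Mech. Phys. Solids}, 11:357--372, 1963.

\bibitem[KO16]{KO16}
T.~Kirchdoerfer and M.~Ortiz. Data-driven computational mechanics.
{\em Comput. Methods Appl. Mech. Engrg.}, 304:81--101, 2016.

\bibitem[Koh91]{Koh91}
R.~V. Kohn. The relaxation of a double-well energy.
{\em Contin. Mech. Thermodyn.}, 3:193--236, 1991.

\bibitem[LSS23]{LSS23}
C.~Lienstromberg, S.~Schiffer and R.~Schubert.
A data-driven approach to viscous fluid mechanics: the stationary case.
{\em Arch. Ration. Mech. Anal.}, 247, 2023. arXiv:2207.00324.

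\bibitem[M\v S03]{MS03}
S.~M\"uller and V.~\v Sver\'ak.
Convex integration for Lipschitz mappings and counterexamples to regularity.
{\em Ann. of Math.}, 157:715--742, 2003.

\bibitem[MTL02]{MTL02}
A.~Mielke, F.~Theil and V.~I. Levitas.
A variational formulation of rate-independent phase transformations using an extremum principle.
{\em Arch. Ration. Mech. Anal.}, 162:137--177, 2002.

\bibitem[RS20]{RS20}
M.~R\"oger and B.~Schweizer.
Relaxation analysis in a data driven problem with a single outlier.
{\em Calc. Var. Partial Differential Equations}, 59, 2020.

\bibitem[\v Sve92a]{Sve92a}
V.~\v Sver\'ak. Rank-one convexity does not imply quasiconvexity.
{\em Proc. Roy. Soc. Edinburgh Sect. A}, 120:185--189, 1992.

\bibitem[\v Sve92b]{Sve92b}
V.~\v Sver\'ak. New examples of quasiconvex functions.
{\em Arch. Ration. Mech. Anal.}, 119:293--300, 1992.

\bibitem[Tar79]{Tar79}
L.~Tartar. Compensated compactness and applications to partial differential equations.
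In {\em Nonlinear analysis and mechanics: Heriot-Watt Symposium, Vol.~IV}, pages 136--212. Pitman, 1979.

\end{thebibliography}

\end{document}
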